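\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eqd}{\stackrel{\Delta}{=}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\calU}{{\cal U}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Estimation Error Bounds Based on a Common Component of the Channel Output Laws, with Application to Unknown Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Merhav's lower bound on the mean square error in estimating a uniformly distributed parameter that is sent over an additive white Gaussian noise (AWGN) channel with unknown Gaussian fading. The original derivation combines a generalized data processing inequality, a rate--distortion calculation, a Gaussian integral over many replicas of the channel, and a limit in the number of replicas. We replace all of these by the inequality $\cosh t\ge 1$, which shows that every output law contains a fixed fraction of pure noise. The resulting bound holds at every signal--to--noise ratio and needs no assumption on the correlations between the signals. Its asymptotic constant is $0.0589$, compared with the original $0.0394$. Applied to pairs of output laws, the same idea yields Merhav's bounds for the channel without fading, also in a stronger form.

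\vspace{0.2cm}
\noindent
{\bf Index Terms:} Parameter estimation, modulation, fading, Doeblin minorization, data processing inequality.
\end{abstract}

\section{Introduction}

A classical question in communication theory is how accurately a real parameter can be conveyed by a waveform of energy $E$ in white Gaussian noise of spectral density $N_0/2$. Lower bounds on the mean square error (MSE) are especially useful when they are universal, that is, valid for all modulators as well as all estimators. The generalized data processing inequalities of Ziv and Zakai \cite{ZZ73}, \cite{ZZ75} are one source of such bounds.

Merhav \cite{Merhav12}, building on a functional due to Gurantz, applied this method to a Bhattacharyya--type information measure with $k+1$ replicas of the channel. For the AWGN channel, the choice $k=2$ gave a universal bound of the exponential order $e^{-2E/(3N_0)}$, which he improved to the order $e^{-E/(2N_0)}$ by a separate channel--coding argument. His main result concerns the case where the signal is multiplied by an unknown gain $A\sim{\cal N}(0,\sigma^2)$. For a parameter $U$ uniform on a unit interval, signals with rapidly vanishing correlation, and any estimator $V$, it reads \cite[Subsection 4.4]{Merhav12}
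\begin{equation}
\label{old}
\liminf_{E/N_0\to\infty}\sqrt{\frac{E}{N_0}}\cdot\bE(U-V)^2\ge
\frac{1}{4\sqrt{2}\,e^{3/2}\sigma}\approx\frac{0.03944}{\sigma}.
\end{equation}
The derivation finds a generalized rate--distortion function by the calculus of variations and expands it at high resolution. It then evaluates the information measure of the fading channel, compares the two by data processing, and lets $k\to\infty$.

Esposito, Vandenbroucque and Gastpar \cite{EVG22} later derived general Bayes risk bounds from the reverse H\"older inequality. Their inequality can stand in for the rate--distortion and data processing steps above, but one is then still left with the replica integral and the limit in $k$. We have not found a second proof of (\ref{old}) in the literature.

The point of this work is that no information measure has to be computed. The output law of the fading channel is bounded below by a constant multiple of the law of the noise, and pure noise says nothing about $U$. Both ingredients of this argument are known in other settings. A lower bound on a channel that does not depend on the input is Doeblin's minorization condition (see \cite{MS23}). Its consequence for the Bayes risk underlies the maximal cost leakage of Issa, Wagner and Kamath \cite{IWK20}, and it is the limiting case $\alpha\to-\infty$ in \cite[Section VI]{EVG22}. The symmetrization that produces a hyperbolic cosine is the one used to prove Borell's inequality for Gaussian measures of shifted symmetric sets (see \cite{Lifshits12}). Our contribution is to observe that together they prove (\ref{old}), with a better constant and fewer assumptions. We prove both steps below.

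We first describe the model, state the bounds, and record the consequence of minorization (Section 2). We then treat the channel without fading (Subsection 3.1) and with fading (Subsection 3.2). These subsections are independent, and the whole proof of (\ref{old}) consists of eqs.\ (\ref{basic}) and (\ref{cosh}). The appendices contain complements that neither proof uses.

\section{Preliminaries and a Basic Observation}

The model is that of \cite[Section 4]{Merhav12}. Let $U$ be uniform on $\calU=[-1/2,+1/2]$. A modulator is a measurable map from $u\in\calU$ to a real waveform $x_u\in L^2[0,T]$ with $\|x_u\|^2=E$. The receiver observes
\begin{equation}
Y(t)=A\,x_U(t)+n(t),\qquad 0\le t<T,
\end{equation}
where $n$ is white Gaussian noise of two--sided spectral density $N_0/2$, and $U$, $A$ and $n$ are independent. An estimator is a measurable function $V=v(Y)$. The error is measured by
\begin{equation}
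D\eqd\bE\,d(U,V),\qquad d(u,v)\eqd\min_{m\in\mathbb{Z}}(u-v-m)^2 .
\end{equation}
Since $d(u,v)\le(u-v)^2$, every lower bound on $D$ is also a lower bound on the ordinary MSE. By periodicity, for every $v$,
\begin{equation}
\label{twelfth}
\int_\calU\dd u\cdot d(u,v)=\int_{-1/2}^{+1/2}w^2\,\dd w=\frac{1}{12}.
\end{equation}

We shall prove the following two bounds, {\it for every modulator, every estimator and every value of the signal--to--noise ratio (SNR) $E/N_0$}. The main one is that for $A\sim{\cal N}(0,\sigma^2)$,
\begin{equation}
\label{main}
D\ge\frac{1}{12\sqrt{1+2\sigma^2E/N_0}}.
\end{equation}
The other is that for $A=1$,
\begin{equation}
\label{awgn}
D\ge\frac{1}{8e^2}\cdot Q\left(\sqrt{\frac{(1-\varrho)E}{N_0}}\right),
\end{equation}
where $Q$ is the standard Gaussian tail function and $\varrho\eqd\|\bE x_U\|^2/E\in[0,1]$ is the mean correlation of the signal set.

Let $P_N$ be the law of the noise alone. The law of $s+n$, for a fixed waveform $s$, has the standard likelihood ratio (the Cameron--Martin formula \cite{Lifshits12})
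\begin{equation}
\label{lr}
\exp\left\{\frac{2\langle y,s\rangle-\|s\|^2}{N_0}\right\},\qquad
\langle y,s\rangle\eqd\int_0^Ty(t)s(t)\,\dd t,
\end{equation}
with respect to $P_N$. This is just a ratio of two scalar Gaussian densities, since adding $s$ affects only the coordinate along $s$. We write $L_u(y)$ for the density of $Y$ given $U=u$ with respect to $P_N$. It is the average over $A$ of (\ref{lr}) with $s=Ax_u$.

The basic observation is the following. If $L_u(y)\ge\epsilon$ for all $u$ and $y$, then interchanging the integrals of a non--negative function and using (\ref{twelfth}) gives
\begin{equation}
\label{basic}
D=\int_\calU\dd u\int P_N(\dd y)\,L_u(y)\,d(u,v(y))
\ge\epsilon\int P_N(\dd y)\int_\calU\dd u\cdot d(u,v(y))=\frac{\epsilon}{12}.
\end{equation}

\section{Application to Parameter Estimation}

With fading, such an $\epsilon>0$ exists and (\ref{basic}) applies directly. Without fading, (\ref{lr}) is not bounded away from zero, so we use the component common to two output laws at a time.

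\subsection{Error Bound for the AWGN Channel}

Let $A=1$. The first step is the familiar two--point argument (cf.\ \cite{ZZ69}, \cite{CZZ75}, \cite{Merhav24}). Fix $u,u'\in\calU$ and put $\delta=\|x_u-x_{u'}\|/\sqrt{2N_0}$. The mass common to the two output laws is
\begin{equation}
\int P_N(\dd y)\min\{L_u(y),L_{u'}(y)\}=2Q(\delta).
\end{equation}
Indeed, the two laws differ only along $x_u-x_{u'}$, where they are Gaussians of equal variance whose means are $2\delta$ standard deviations apart. Since $\sqrt{d}$ obeys the triangle inequality, $d(u,v)+d(u',v)\ge d(u,u')/2$ for every $v$. Therefore,
\begin{equation}
\int P_N(\dd y)\left[L_u(y)\,d(u,v(y))+L_{u'}(y)\,d(u',v(y))\right]\ge d(u,u')\,Q(\delta).
\end{equation}
We average this over independent uniform $U$ and $U'$, for which
\begin{equation}
\bE\delta^2=\frac{(1-\varrho)E}{N_0}\eqd r^2,\qquad
\bE\ln d(U,U')=\int_{-1/2}^{+1/2}\ln(w^2)\,\dd w=-\ln(4e^2),
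\end{equation}
with $r\ge 0$. As $\bE\delta\le r$, we have $\bE(t+\delta)^2\le(t+r)^2$ for $t\ge0$. Jensen's inequality for the exponential function now gives
\begin{align}
2D\ge\bE\{d(U,U')Q(\delta)\}
&=\int_0^\infty\frac{\dd t}{\sqrt{2\pi}}\,
\bE\exp\left\{\ln d(U,U')-\frac{(t+\delta)^2}{2}\right\}\nonumber\\
&\ge\frac{1}{4e^2}\int_0^\infty\frac{\dd t}{\sqrt{2\pi}}\,e^{-(t+r)^2/2}
=\frac{Q(r)}{4e^2},
\end{align}
which proves (\ref{awgn}).

Let us compare this with \cite[Subsection 4.3]{Merhav12}. The best of the high--SNR data processing bounds there, obtained with three replicas, has the exponential order $e^{-2r^2/3}$. Inserting $(t+r)^2\le4t^2+4r^2/3$ in the last integral gives $Q(r)\ge\frac14e^{-2r^2/3}$, and so
\begin{equation}
D\ge\frac{1}{32e^2}\exp\left\{-\frac{2(1-\varrho)E}{3N_0}\right\}
\end{equation}
at every SNR. The bound (\ref{awgn}) itself has the better order $e^{-r^2/2}$. It also implies the channel--coding bound of \cite{Merhav12},
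\begin{equation}
\bE(U-V)^2\ge\frac{1}{8M^2}\cdot Q\left(\sqrt{\frac{E}{N_0}\cdot\frac{M}{M-2}}\right),
\qquad M=4,6,8,\ldots,
\end{equation}
because $M>e$ and $Q$ is decreasing. We do not claim that the exponent is optimal. For the worst--case MSE, Burnashev \cite{Burnashev85} established the exact order $e^{-E/(3N_0)}$ by a much harder argument (see the account in \cite{WM16}).

\subsection{Error Bound for the AWGN Channel with Fading}

Now let $A\sim{\cal N}(0,\sigma^2)$, and let $\bE_A$ denote expectation over $A$ with $y$ held fixed. Since $A$ and $-A$ have the same law, (\ref{lr}) gives
\begin{align}
\label{cosh}
L_u(y)&=\bE_A\left\{e^{-A^2E/N_0}\,e^{2A\langle y,x_u\rangle/N_0}\right\}
=\bE_A\left\{e^{-A^2E/N_0}\cosh\frac{2A\langle y,x_u\rangle}{N_0}\right\}\nonumber\\
&\ge\bE_A\,e^{-A^2E/N_0}=\frac{1}{\sqrt{1+2\sigma^2E/N_0}}\eqd\epsilon .
\end{align}
By (\ref{basic}), $D\ge\epsilon/12$. This completes the proof of (\ref{main}).

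In particular,
\begin{equation}
\liminf_{E/N_0\to\infty}\sqrt{\frac{E}{N_0}}\cdot\bE(U-V)^2\ge
\frac{1}{12\sqrt{2}\,\sigma}\approx\frac{0.05893}{\sigma},
\end{equation}
which implies (\ref{old}) and improves on it by the factor $e^{3/2}/3\approx1.49$. The right--hand side of (\ref{main}) does not involve the modulator. Hence the modulator may vary with the SNR in any manner, and the limit of vanishing correlation taken in \cite{Merhav12} is covered as a special case.

Gaussianity of $A$ was used only in the last equality of (\ref{cosh}). For any symmetric fading law, the same proof gives $D\ge\frac{1}{12}\bE e^{-A^2E/N_0}$. In the Gaussian case little is lost by discarding the hyperbolic cosine: Appendix B shows that phase modulation attains $D\le(2\ln2/\pi^2)\epsilon$. Thus (\ref{main}) is within a factor of $1.69$ of the smallest achievable $D$, at every SNR.

It is noted in \cite{Merhav12} that a comparison with bounds based on hypothesis testing calls for a universal lower bound on the error probability under unknown fading. Eq.\ (\ref{cosh}) supplies one. For $M$ equiprobable signals of energy $E$, with likelihood ratios $L_1,\ldots,L_M$ and any decision regions $\Lambda_1,\ldots,\Lambda_M$,
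\begin{equation}
P_e=\frac1M\sum_{m=1}^M\int_{\Lambda_m^c}P_N(\dd y)\,L_m(y)\ge\left(1-\frac1M\right)\epsilon .
\end{equation}
The case $M=2$ may be inserted in the Chazan--Zakai--Ziv bound \cite{CZZ75},
\[
\bE(U-V)^2\ge\int_0^1\dd h\cdot h\int_{-1/2}^{1/2-h}\dd u\cdot P_e(u,u+h),
\]
where $P_e(u,u+h)$ is the least error probability in testing $u$ against $u+h$ with equal priors. The result is again $\epsilon/12$. The much smaller constant $0.00716$ reported for that bound in \cite{Merhav12} is therefore due to the estimate of $P_e$ used there.

\section{Conclusion}

Under zero--mean Gaussian fading, every output law is a mixture in which pure noise has weight $(1+2\sigma^2E/N_0)^{-1/2}$, and on that component no estimator does better than the prior variance $1/12$. The product of these two numbers is a universal, non--asymptotic lower bound that contains the main result of \cite{Merhav12}. Without fading, the component common to a random pair of output laws yields both the three--replica bound and the channel--coding bound. The structural discussion of nested information measures in \cite[Section 2]{Merhav12} is not needed for any of these estimates, and we have not revisited it.

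\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
{\bf The Replica Inequality for a General Channel}

\medskip
The data processing bounds of \cite{Merhav12} pass through the inequality $R(D)\le I_G(U;Y)$, which Section 3 bypasses. For completeness we prove it directly. The use of H\"older's inequality here follows \cite[Corollary 1]{EVG22}, applied to the function $1+s\,d$.

Let $p(y|u)$ be the densities of an arbitrary channel with respect to a $\sigma$--finite measure $\mu$, let $k>0$, and put
\begin{equation}
I_G(U;Y)=-\int\mu(\dd y)\left[\int_\calU\dd u\cdot p^{1/(k+1)}(y|u)\right]^{k+1}.
\end{equation}
For $s\ge0$, with all integrals over $[-1/2,+1/2]$, let
\[
G(s)=\int\frac{\dd w}{(1+sw^2)^{1/k}},\quad
\frac{1}{C(s)}=\int\frac{\dd w}{(1+sw^2)^{1+1/k}},\quad
D_s=\int\frac{C(s)\,w^2\,\dd w}{(1+sw^2)^{1+1/k}}.
\]
The curve of \cite[Subsection 4.1]{Merhav12} is $R(D_s)=-C(s)G^{k+1}(s)$, and the claim is that $D\le D_s$ forces $R(D_s)\le I_G(U;Y)$.

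Fix $y$, and write $p=p(y|u)$ and $h=1+s\,d(u,v(y))$. By periodicity, $\int_\calU h^{-1/k}\dd u=G(s)$. Since $p^{1/(k+1)}=(ph)^{1/(k+1)}(h^{-1/k})^{k/(k+1)}$, H\"older's inequality gives
\[
\left[\int_\calU p^{1/(k+1)}\,\dd u\right]^{k+1}\le G^k(s)\int_\calU ph\,\dd u .
\]
Integrating over $y$, we get
\begin{equation}
\label{holder}
-I_G(U;Y)\le(1+sD)\,G^k(s).
\end{equation}
The definitions give $1+sD_s=C(s)G(s)$, and the claim follows.

For $k>2$ we have $sG^k(s)\le[\int|w|^{-2/k}\dd w]^k=4(1-2/k)^{-k}$. Letting $s\to\infty$ in (\ref{holder}) then yields
\begin{equation}
D\ge-\frac14\left(1-\frac2k\right)^kI_G(U;Y).
\end{equation}
So the high--resolution formula of \cite{Merhav12} for $k>2$ is a valid lower bound at every resolution.

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
{\bf Phase Modulation over the Fading Channel}

\medskip
Let $\phi_1,\phi_2$ be orthonormal and let $x_u=\sqrt{E}\,[\phi_1\cos(\pi u)+\phi_2\sin(\pi u)]$. Let $\pi V$ be the angle, modulo $\pi$, of the vector $(\langle Y,\phi_1\rangle,\langle Y,\phi_2\rangle)$. Given $U=u$, the components of this vector parallel and perpendicular to $x_u$ are independent zero--mean Gaussians, with variances $\sigma^2E+N_0/2$ and $N_0/2$, respectively.

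Let $\Theta$ be $\pi(V-U)$ reduced modulo $\pi$ to $[-\pi/2,\pi/2)$. Then $\tan\Theta$ is $\epsilon$ times a standard Cauchy variable, so $\Theta$ has the density $\epsilon/[\pi(\sin^2\theta+\epsilon^2\cos^2\theta)]$. Hence,
\begin{equation}
D=\frac{\bE\Theta^2}{\pi^2}\le\frac{2\epsilon}{\pi^3}\int_0^{\pi/2}\frac{\theta^2\,\dd\theta}{\sin^2\theta}
=-\frac{4\epsilon}{\pi^3}\int_0^{\pi/2}\ln(\sin\theta)\,\dd\theta
=\frac{2\ln2}{\pi^2}\cdot\epsilon,
\end{equation}
where we integrated by parts twice. The ratio to the bound (\ref{main}) is $24(\ln2)/\pi^2<1.69$.

\begin{thebibliography}{99}

\bibitem{Burnashev85}
M.~V.~Burnashev, ``On minimum attainable mean--square error in transmission of a parameter over a channel with white Gaussian noise,'' {\it Problemy Peredachi Informatsii}, vol.\ 21, 1985.

\bibitem{CZZ75}
D.~Chazan, M.~Zakai, and J.~Ziv, ``Improved lower bounds on signal parameter estimation,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.\ IT--21, no.\ 1, pp.\ 90--93, 1975.

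\bibitem{EVG22}
A.~R.~Esposito, A.~Vandenbroucque, and M.~Gastpar, ``On Sibson's $\alpha$--mutual information,'' arXiv:2202.03951, 2022.

\bibitem{IWK20}
I.~Issa, A.~B.~Wagner, and S.~Kamath, ``An operational approach to information leakage,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.\ 66, no.\ 3, 2020.

\bibitem{Lifshits12}
M.~Lifshits, {\it Lectures on Gaussian Processes}, Springer, 2012.

\bibitem{MS23}
A.~Makur and J.~Singh, ``Doeblin coefficients and related measures,'' arXiv:2309.08475, 2023.

\bibitem{Merhav12}
N.~Merhav, ``Data processing inequalities based on a certain structured class of information measures with application to estimation theory,'' arXiv:1109.5351, 2011; {\it IEEE Trans.\ Inform.\ Theory}, vol.\ 58, 2012. Section numbers refer to the arXiv version.

\bibitem{Merhav24}
N.~Merhav, ``Two new families of local asymptotically minimax lower bounds in parameter estimation,'' arXiv:2409.12491, 2024.

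\bibitem{WM16}
N.~Weinberger and N.~Merhav, ``Lower bounds on parameter modulation--estimation under bandwidth constraints,'' arXiv:1606.06576, 2016.

\bibitem{ZZ75}
M.~Zakai and J.~Ziv, ``A generalization of the rate--distortion theory and applications,'' in {\it Information Theory New Trends and Open Problems}, G.~Longo, Ed., Springer, 1975, pp.\ 87--123.

\bibitem{ZZ69}
J.~Ziv and M.~Zakai, ``Some lower bounds on signal parameter estimation,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.\ IT--15, no.\ 3, pp.\ 386--391, 1969.

\bibitem{ZZ73}
J.~Ziv and M.~Zakai, ``On functionals satisfying a data--processing theorem,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.\ IT--19, no.\ 3, pp.\ 275--283, 1973.

\end{thebibliography}
\end{document}
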